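\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exmp}{Example}[section]
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{On Berezin's phase space path integral for Hamiltonians of superquadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berezin's path integral represents the quantum evolution as a limit of products of Weyl operators with symbols $e^{-i\rho H}$. We prove that it converges in $L^2$, with no damping and no correction of the amplitude, for a class of convex polynomial Hamiltonians of any degree, perturbed by time-dependent terms of quadratic growth. The class contains the Bose--Hubbard model on every finite graph. For an open dense set of elliptic principal parts, in any number of degrees of freedom, convexity is also necessary. An alternating modification of the action gives a convergent integral for every essentially self-adjoint polynomial Hamiltonian.
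\end{abstract}

\section{Introduction}
Points of the phase space $\bR^{2d}$ are written $z=(x,\xi)$, and $z_j=(x_j,\xi_j)$ is the $j$-th canonical pair. We put $J(x,\xi)=(\xi,-x)$ and $\jb{z}=(1+|z|^2)^{1/2}$, and we denote the Hessian matrix of $H$ by $H''$. The norm and inner product of $L^2=L^2(\bR^d)$ are $\|f\|$ and $(f,g)$. The symbols $|f|_l$ $(l=0,1,\dots)$ stand for an increasing family of norms defining the topology of the Schwartz space $\cS=\cS(\bR^d)$. Units are chosen so that $\hbar=1$.

A function $a(z)$ of polynomial growth has the Weyl quantization
\begin{equation}\label{weyl}
\Op(a)f(x)=(2\pi)^{-d}\iint e^{i(x-y)\cdot\xi}\,a\Bigl(\frac{x+y}{2},\xi\Bigr)f(y)\,dy\,d\xi ,
\end{equation}
which maps $\cS$ to $\cS'$. A real Hamiltonian $H(t,z)$, $0\le t\le T$, gives the Schr\"odinger equation
\begin{equation}\label{schr}
i\frac{\partial u}{\partial t}=\Op(H(t))u,\qquad u(0)=f .
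\end{equation}
Formally, its solution is the integral of $\exp i\int(\xi\cdot dx-H\,dt)$ over paths in phase space \cite{Feynman}. Berezin \cite{B71,B80} interpreted this integral as the limit of products of the slices
\begin{equation}\label{slice}
\cC(t,s)=\Op\Bigl(\exp\Bigl(-i\int_s^tH(\theta,\cdot)\,d\theta\Bigr)\Bigr),
\end{equation}
which amounts to the midpoint rule in the action. Our purpose is to decide when these products converge if $H$ grows faster than quadratically. A typical case is
\begin{equation}\label{bh}
H(t,z)=\sum_{j=1}^d|z_j|^4+W(t,z),
\end{equation}
where $W$ is a real polynomial of degree at most two with coefficients continuous in $t$. The Weyl symbol of the Bose--Hubbard Hamiltonian has this form, up to a constant factor.

In \cite{B71,B80} and Chapter 5 of \cite{BS} the passage to the limit is formal. Time slicing in phase space has since been justified, in several variants, for Hamiltonians whose derivatives of order at least two are bounded, or for subclasses of these. See Kitada and Kumano-go \cite{KK}, Intissar \cite{Int} and N.~Kumano-go \cite{NK}. Smolyanov, Tokarev and Truman \cite{STT} used Chernoff's theorem for such formulas. That approach requires a bound $1+O(t-s)$ for the norm of a slice. For \eqref{bh} the derivatives of the symbol in \eqref{slice} are unbounded, and even the boundedness of one slice is not evident.

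Daubechies and Klauder \cite{DK} treated polynomial Hamiltonians of arbitrary degree by a different construction. They use the anti-Wick symbol, regularize with a Wiener measure on phase space, and let the diffusion constant tend to infinity.

In physics the real-time Weyl path integral is a starting point for expansions around the classical dynamics of interacting bosons \cite{Pol}. Wilson and Galitski \cite{WG} pointed out that continuous-time coherent state integrals can give wrong answers already for a single Bose--Hubbard site. Urba\'nski \cite{Urb} has recently given a formal argument in favour of Weyl ordering in the thermal case. We know of no proof that the products of \eqref{slice} converge for \eqref{bh}, and of no criterion for polynomial Hamiltonians of degree greater than two.

The results below may be summarized in four points.
(1) Berezin's integral converges strongly for a class of convex polynomials perturbed by terms with bounded Hessian. This class contains \eqref{bh}.
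(2) For generic elliptic polynomials of degree at least four, it converges if and only if the principal part is convex.
(3) Adding a convex term with alternating sign to the action makes it converge for every essentially self-adjoint polynomial Hamiltonian.
(4) Some cases remain undecided, among them certain convex principal parts with degenerate Hessian. They are described in Remark \ref{limits}.

The method comes from Ichinose's paper \cite{Ich} on the Lagrangian path integral with polynomially growing potentials. He straightens the phase of $\cC^*\cC$ by a change of variables (Kuranishi's device) whose Jacobian contains an averaged Hessian. Convexity of the potential makes the inverse map have uniformly bounded derivatives and Jacobian at most $1+O(t-s)$. A sharp $L^2$ bound then gives stability, and the same formula gives consistency. We carry this idea over to the Moyal product, without using any theorem of \cite{Ich}. Convexity now enters through the inequality $\det(J+B)\ge1$ for $B\ge0$. This determinant is familiar from the formal semiclassical Weyl propagator \cite{Ozo}.

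One further ingredient is needed. For a Hamiltonian of degree $m$ and a step $\rho$, the effective Planck constant is $\rho^{2/(m-2)}$. It is much larger than $\rho$ when $m>4$, so a bound of the form $\sup|p|+O(\hbar)$ does not suffice. We show that the damping due to convexity absorbs the quantum corrections (Lemma \ref{absorb}).

Let $S^r$ be the space of smooth functions all of whose derivatives are $O(\jb{z}^r)$. We use the following classical results; see Chapter 2 of \cite{Fol} and \S 24 of \cite{Shu}. Part (2) is the Calder\'on--Vaillancourt theorem, and part (3) is the positivity of anti-Wick operators.

\medskip
\noindent{\bf Theorem 1.A.} {\it
{\rm(1)} For $f,g\in\cS$ one has $(\Op(a)f,g)=\int a\,\mathcal W_{f,g}\,dz$, where $\mathcal W_{f,g}\in\cS(\bR^{2d})$ depends continuously on $(f,g)$. For $a,b\in\cS(\bR^{2d})$ one has $\Op(a)^*=\Op(\bar a)$ and $\Op(a)\Op(b)=\Op(a\#b)$, where
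\[
a\#b(z)=\pi^{-2d}\iint e^{2i(X-z)\cdot J(Y-z)}a(X)b(Y)\,dX\,dY .
\]
{\rm(2)} The map $\Op$ is continuous from $S^0$ to the bounded operators on $L^2$.

\noindent{\rm(3)} Let $\Gamma(z)=\pi^{-d}e^{-|z|^2}$. If $a$ is bounded, then
$\re(\Op(\Gamma*a)f,f)\le(\sup\re a)\|f\|^2$.}
\medskip

The theorems are stated in \S 2 and illustrated in \S 3. Interacting bosons are the subject of \S 4. Stability is proved in \S 5 and consistency in \S 6. The convergence theorems follow in \S 7, and the results on divergence in \S 8.

\section{Main theorems}
For a partition $\Delta:0=\tau_0<\tau_1<\dots<\tau_\nu=t$ let $|\Delta|$ be the largest step. Given $x^{(0)},\dots,x^{(\nu-1)}$, $x^{(\nu)}=x$ and $\xi^{(1)},\dots,\xi^{(\nu)}$ in $\bR^d$, put $z^{(j)}=((x^{(j)}+x^{(j-1)})/2,\xi^{(j)})$ and
\[
S_\Delta=\sum_{j=1}^\nu\Bigl\{(x^{(j)}-x^{(j-1)})\cdot\xi^{(j)}-\int_{\tau_{j-1}}^{\tau_j}H(\theta,z^{(j)})\,d\theta\Bigr\}.
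\]
Fix $\chi\in C_0^\infty(\bR^{2d})$ with $\chi(0)=1$, and write $\chi_\epsilon(z)=\chi(\epsilon z)$. The time-sliced integral is
\begin{equation}\label{Kdef}
K_\Delta(t,0)f(x)=\lim_{\epsilon\to0+}\int\!\cdots\!\int e^{iS_\Delta}f(x^{(0)})\prod_{j=1}^\nu\chi_\epsilon(z^{(j)})\frac{dx^{(j-1)}d\xi^{(j)}}{(2\pi)^d}.
\end{equation}
For fixed $x$ and $\epsilon$ the domain of integration is compact. Whenever the slices are continuous on $L^2$, or on $\cS$, Lemma \ref{cut} shows that the limit exists in that space and that
\begin{equation}\label{prod}
K_\Delta(t,0)=\cC(\tau_\nu,\tau_{\nu-1})\cdots\cC(\tau_1,\tau_0).
\end{equation}

\medskip
\noindent{\bf Assumption 2.1.} We have $H(t,z)=H_0(z)+W(t,z)$, where $H_0$ is a real polynomial and $W$ is real. All $\partial_z^\alpha W$ are continuous on $[0,T]\times\bR^{2d}$, and they are bounded for $|\alpha|\ge2$. There are continuous functions $\mu_1,\dots,\mu_d\ge1$ and constants $c_*,\delta\in(0,1]$, $C_1\ge0$ such that
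\begin{equation}\label{A1}
H_0''(z)u\cdot u\ge c_*\sum_{j=1}^d\mu_j(z)|u_j|^2-C_1|u|^2\qquad(u\in\bR^{2d})
\end{equation}
and, for all $\alpha$ and $j$,
\begin{equation}\label{A2}
|\partial_z^\alpha H''_{0,(j)}(z)|\le C_\alpha\,\mu_j(z)^{(1-\delta|\alpha|)_+}.
\end{equation}
Here $u_j\in\bR^2$ is the $j$-th pair of $u$, and the subscript $(j)$ selects the two rows of a matrix that belong to $x_j$ and $\xi_j$.

\medskip
\noindent{\bf Assumption 2.2.} There is a real polynomial $Q$ of positive degree, with principal part positive on $\bR^{2d}\setminus\{0\}$, such that $\Op(Q)$ commutes with $\Op(H_0)$ on $\cS$.
\medskip

Assumption 2.2 serves only to solve \eqref{schr}. It holds with $Q=H_0$ if $H_0$ has a positive principal part, and with $Q=|z|^2$ if $H_0$ conserves the number of particles.

\begin{thm}\label{main}
Under Assumptions 2.1 and 2.2, equation \eqref{schr} has a unitary propagator $U(t,s)$ preserving $\cS$. There are $\rho^*>0$ and $K\ge0$ such that the following hold for $0<t\le T$ and $|\Delta|\le\rho^*$.

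\noindent{\rm(1)} For every $f\in L^2$ the limit \eqref{Kdef} exists in $L^2$, does not depend on $\chi$, and satisfies
\begin{equation}\label{Kbound}
\|K_\Delta(t,0)f\|\le e^{Kt}\|f\|.
\end{equation}
{\rm(2)} For every $f\in L^2$ we have $K_\Delta(t,0)f\to U(t,0)f$ in $L^2$ as $|\Delta|\to0$, uniformly in $t$. The Weyl symbol of $K_\Delta(t,0)$ tends to that of $U(t,0)$ in $\cS'(\bR^{2d})$.

\noindent{\rm(3)} There are $C$ and $l$ such that $\|K_\Delta(t,0)f-U(t,0)f\|\le C|\Delta|\,|f|_l$ for $f\in\cS$.
\end{thm}

\begin{rem}\label{sign}
Complex conjugation of functions transforms $\Op(a)$ into the operator with symbol $\overline{a(x,-\xi)}$. Both assumptions are invariant under $\xi\mapsto-\xi$. Hence Theorem \ref{main}, as well as Theorem \ref{stab} and Proposition \ref{cons} below, also hold when $-H$ satisfies the respective assumptions.
\end{rem}

In the remaining theorems $H=H(z)$ is a real polynomial, and we write $\cC(\rho)=\Op(e^{-i\rho H})$. The next result needs no convexity. Choose $\kappa>0$ and an even integer $m\ge4$ with $m>\deg H$, and put $R=\kappa|z|^m$. Let $\widetilde K_\nu(t)$ be the integral \eqref{Kdef} for $2\nu$ equal steps, with $H$ replaced on the $j$-th step by $H+(-1)^{j-1}R$. The factor $e^{iS_\Delta}$ still has modulus one, and the added term has mean zero in time. The device resembles the convex splitting used for gradient flows \cite{Eyre}.

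\begin{thm}\label{stag}
If $\Op(H)$ is essentially self-adjoint on $\cS$, with closure $\widehat H$, then $\widetilde K_\nu(t)f\to e^{-it\widehat H}f$ in $L^2$ as $\nu\to\infty$, for every $f\in L^2$ and uniformly for $0<t\le T$.
\end{thm}

We return to the unmodified integral. We say that it \emph{converges at time $t$} if $\cC(\rho)$ is bounded on $L^2$ for all small $\rho$, and $K_\Delta(t,0)$ tends strongly to a unitary operator as $|\Delta|\to0$. An operator that is not bounded on $L^2$ is given the norm $\infty$.

\begin{thm}\label{div}
Let $H$ have degree $m\ge3$ and principal part $H_m$. Suppose that
\begin{equation}\label{caustic}
\det\bigl(J+sH_m''(z_0)\bigr)=0\quad\text{for some }s>0,\ z_0\in\bR^{2d}.
\end{equation}
This is so, in particular, if $\det H_m''<0$ at some point. Then:

\noindent{\rm(1)} $\|\cC(\rho)\|\to\infty$ as $\rho\to0+$.

\noindent{\rm(2)} The path integral converges for at most countably many $t>0$.

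\noindent{\rm(3)} If $H$ is a polynomial in $|z_1|^2,\dots,|z_d|^2$, then $\cC(\rho)$ is continuous on $\cS$, and there is $u\in\cS$ such that $\|\cC(t/\nu)^\nu u\|\to\infty$ as $\nu\to\infty$ for every $t>0$.
\end{thm}

For even $m\ge4$ let $\cP_m$ be the open cone of real forms of degree $m$ on $\bR^{2d}$ that are positive away from $0$. Let $\cP_m^+$ consist of those with positive definite Hessian away from $0$. Let $\cP_m^-$ consist of those whose Hessian determinant is negative somewhere.

\begin{thm}\label{dich}
The set $\cP_m^+\cup\cP_m^-$ is open and dense in $\cP_m$. Let $H$ be a real polynomial whose principal part $H_m$ lies in this set. If $H_m$ is convex, the path integral converges to $e^{-it\widehat H}$ at every $t>0$. If $H_m$ is not convex, it fails to converge at all but countably many $t>0$. When $d=1$, every nonconvex element of $\cP_m$ belongs to $\cP_m^-$.
\end{thm}

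\begin{rem}\label{limits}
We do not decide convergence for all principal parts outside $\cP_m^+\cup\cP_m^-$; the form $x^4+\xi^4$ is left open. Convexity alone does not imply \eqref{Kbound}, as Remark \ref{border} shows. Assumption 2.1 requires the Hessian to have comparable sizes in $x_j$ and $\xi_j$. It therefore excludes $|\xi|^2/2+V(x)$ with $V$ superquadratic, to which only Theorem \ref{stag} applies. Finally, Theorem \ref{div}(2) uses unequal steps. Divergence for equal steps is proved only in case (3).
\end{rem}

\section{Examples}
\begin{exmp}\label{ex1}
Let $H_0$ have degree $m\ge4$ and principal part in $\cP_m^+$. Then
\[
H_0''\ge c|z|^{m-2}-C\jb{z}^{m-3}\ge c_*\jb{z}^{m-2}-C_1,
\]
and $|\partial^\alpha H_0''|\le C_\alpha\jb{z}^{(m-2-|\alpha|)_+}$. So \eqref{A1} and \eqref{A2} hold with $\mu_j=\jb{z}^{m-2}$ and $\delta=1/(m-2)$. Assumption 2.2 holds with $Q=H_0$. In particular, $|z|^m$ plus any real polynomial of lower degree is admissible for even $m\ge4$.
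\end{exmp}

\begin{exmp}
The choice $H_0=0$, $\mu_j=1$, $Q=|z|^2$ gives the Hamiltonians whose derivatives of order at least two are bounded.
\end{exmp}

\begin{exmp}
Let $d=2$ and $H=|z_1|^4+|z_2|^4+g|z_1|^2|z_2|^2$ with $g\ge0$. By rotating each plane we may compute $H''$ at $z_j=(r_j,0)$, where it splits into two blocks. The $\xi$-block is diagonal, with entries $4r_1^2+2gr_2^2$ and $4r_2^2+2gr_1^2$. The $x$-block has positive trace for $z\ne0$, and its determinant is
\[
24g(r_1^2-r_2^2)^2+12(6-g)(2+g)r_1^2r_2^2 .
\]
Thus the path integral converges for $0<g<6$ by Example \ref{ex1}, and for $g=0$ by Theorem \ref{bosons} below. For $g>6$ we have $\det H''<0$ at $r_1=r_2>0$. By Theorem \ref{div}(3) the integral with equal steps then diverges at every time, for one fixed Schwartz function.
\end{exmp}

\section{The path integral for interacting bosons}
The Fock space of bosons on $d$ sites is $L^2(\bR^d)$, with annihilation operators $a_j=(x_j+\partial_{x_j})/\sqrt2$. Consider
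\begin{equation}\label{bos}
\sum_{i,j=1}^dV_{ij}\,a_i^*a_j^*a_ja_i+\Op(W_1(t)).
\end{equation}
Here $V=(V_{ij})$ is a real symmetric matrix, and $W_1$ is a real polynomial of degree at most two with coefficients continuous in $t$. The second term may contain hopping, pairing and driving. The Bose--Hubbard model is the case where $V$ is a multiple of the identity.

\begin{thm}\label{bosons}
Suppose that $V$ or $-V$ is positive semidefinite with nonnegative entries. Then the conclusions of Theorem \ref{main} hold for the Weyl symbol of \eqref{bos}. Moreover, for every trace class operator $\varrho$,
\[
K_\Delta(t,0)\,\varrho\,K_\Delta(t,0)^*\to U(t,0)\,\varrho\,U(t,0)^*
\]
in trace norm. In particular the Wigner functions of these operators converge uniformly on $\bR^{2d}$.
\end{thm}

\begin{proof}
By Remark \ref{sign} it is enough to treat the hypothesis on $V$. The symbol is $H_0=\frac14\sum V_{ij}|z_i|^2|z_j|^2$ plus a real polynomial of degree at most two. Put $\mu_j=1+\sum_iV_{ij}|z_i|^2$. Then
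\[
H_0''(z)u\cdot u=\sum_j(\mu_j-1)|u_j|^2+2\sum_{i,j}V_{ij}(z_i\cdot u_i)(z_j\cdot u_j).
\]
The last sum is nonnegative, which gives \eqref{A1}.

Next, $\nabla_{z_j}H_0=(\mu_j-1)z_j$. This vanishes if the $j$-th row of $V$ does. Otherwise $V_{jj}>0$, and it is a cubic form in those $z_i$ for which $V_{ij}>0$. Each of these satisfies $|z_i|\le C\mu_j^{1/2}$, so \eqref{A2} holds with $\delta=1/2$. The operator $\Op(H_0)$ is diagonal in the Hermite basis and hence commutes with $\Op(|z|^2)$. Theorem \ref{main} applies.

Strong convergence gives the assertion on $\varrho$ for operators of finite rank, and \eqref{Kbound} extends it to the trace class. The supremum of a Wigner function is at most $\pi^{-d}$ times the trace norm.
\end{proof}

\section{Stability of $\cC(t,s)$}
For $y\in\bR^{2d}$ let $\sT_y=\Op(e^{iy\cdot z})$. These operators are unitary and depend strongly continuously on $y$, both on $L^2$ and on $\cS$. On $\cS$ they grow at most polynomially in $y$. From \eqref{weyl} we have
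\begin{equation}\label{transl}
\sT_y\Op(a)\sT_y=\Op(e^{2iy\cdot z}a),\qquad
\sT_y^{-1}\Op(a)\sT_y=\Op\bigl(a(\cdot-Jy)\bigr).
\end{equation}

\begin{lem}\label{cut}
Let $a$ be bounded, and suppose that $\Op(a)$ is continuous on $L^2$ (or on $\cS$). Then the operators $\Op(\chi_\epsilon a)$, $0<\epsilon\le1$, are equicontinuous on that space and tend strongly to $\Op(a)$.
\end{lem}

\begin{proof}
Write $\chi(z)=\int e^{iy\cdot z}\psi(y)\,dy$ with $\psi\in\cS(\bR^{2d})$ and $\int\psi=1$. By \eqref{transl},
\[
\Op(\chi_\epsilon a)=\int\psi(y)\,\sT_{\epsilon y/2}\Op(a)\sT_{\epsilon y/2}\,dy .
\]
Both claims follow, the second by dominated convergence.
\end{proof}

The integral in \eqref{Kdef} is a product of such operators applied to $f$. This proves \eqref{prod}.

\begin{lem}\label{det}
If $B\ge B'\ge0$ are real symmetric matrices of size $2d$, then $\det(J+B)\ge\det(J+B')\ge1$.
\end{lem}

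\begin{proof}
If $B\ge0$ and $(J+B)u=0$, then $Bu\cdot u=0$, so $Bu=0$ and $u=0$. Since $\det J=1$, the determinant is positive on the cone $B\ge0$. Put $B_\theta=B'+\theta(B-B')$ and $X=J+B_\theta$. The symmetric part of $X^{-1}$ is $X^{-1}B_\theta\,{}^tX^{-1}\ge0$. Hence
\[
\frac{d}{d\theta}\log\det X=\tr\bigl(X^{-1}(B-B')\bigr)\ge0 .
\]
The second inequality is the first one applied to $B'\ge0$.
\end{proof}

For the rest of this section and in \S 6 we suppose Assumption 2.1. Moving $C_1|z|^2/2$ from $W$ to $H_0$, we may take $C_1=0$. Let $G=H_0+W_0$, where $W_0$ is the mean of $W(\theta,\cdot)$ over a subinterval of $[0,T]$, and let $0<\rho\le1$. Constants will depend neither on the subinterval nor on $\rho$. Note that $\cC(t,s)=\Op(e^{-i\rho G})$ when the subinterval is $[s,t]$ and $\rho=t-s$.

For $(w,v)\in\bR^{4d}$ define
\begin{equation}\label{Phi}
\Phi(w,v)=Jw+\frac\rho2\int_{-1/2}^{1/2}\nabla G(w+\theta v)\,d\theta .
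\end{equation}
Then $A:=\partial_w\Phi=J+B+E$, where
\[
B=\frac\rho2\int_{-1/2}^{1/2}H_0''(w+\theta v)\,d\theta,\qquad
E=\frac\rho2\int_{-1/2}^{1/2}W_0''(w+\theta v)\,d\theta .
\]
We also put
\[
D=\det(J+B),\qquad
\lambda_j=\rho\int_{-1/2}^{1/2}\mu_j(w+\theta v)\,d\theta\ge\rho,\qquad
\gamma_n=\rho^{\min(\delta n,1)} .
\]
Observe that $\gamma_n\gamma_k\le\gamma_{n+k}$ and $\rho\le\gamma_n$. Let $\Lambda$ be the diagonal matrix that multiplies the $j$-th pair by $1+\lambda_j$. Below, $\partial^\alpha$ denotes differentiation in all $4d$ variables.

By \eqref{A1}, $Bu\cdot u\ge c\sum\lambda_j|u_j|^2$ with $c=c_*/2$. Lemma \ref{det} therefore gives
\begin{equation}\label{Dlow}
D\ge\prod_{j=1}^d(1+c^2\lambda_j^2).
\end{equation}
By \eqref{A2} and Jensen's inequality,
\begin{equation}\label{rows}
|\partial^\alpha B_{(j)}|\le C_\alpha\,\rho\,(\lambda_j/\rho)^{(1-\delta|\alpha|)_+}
\le C_\alpha\gamma_{|\alpha|}(1+\lambda_j).
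\end{equation}

\begin{lem}\label{inv}
There is $\rho^*\in(0,1]$ such that for $\rho\le\rho^*$ we have $\det A>0$,
\begin{equation}\label{inv1}
|(J+B)^{-1}\Lambda|+|A^{-1}\Lambda|\le C,
\end{equation}
\begin{equation}\label{inv2}
|\Lambda^{-1}\partial^\alpha Y|\le C_\alpha\gamma_{|\alpha|}\quad\text{for }Y=J+B,\ A,\ \partial_v\Phi .
\end{equation}
\end{lem}

\begin{proof}
We have $|\partial^\alpha E|\le C_\alpha\rho$. The matrix $\partial_v\Phi$ is $B+E$ with an extra factor $\theta$ in the integrands, so the proof of \eqref{rows} applies to it as well. This gives \eqref{inv2}.

The matrix $\Lambda^{-1}(J+B)$ is bounded, and by \eqref{Dlow} its determinant is bounded below. By Cramer's rule its inverse is bounded. Since $\Lambda\ge I$, the matrix $(J+B)^{-1}$ is bounded too. Now write
\begin{equation}\label{factor}
A=(J+B)\bigl(I+(J+B)^{-1}E\bigr)
\end{equation}
and choose $\rho^*$ so that $(J+B)^{-1}E$ has operator norm at most $1/2$.
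\end{proof}

From now on $\rho\le\rho^*$. We call a function $F$ on $\bR^{4d}$ \emph{tame} if $|\partial^\alpha F|\le C_\alpha\gamma_{|\alpha|}$ for all $\alpha$.

\begin{pro}\label{diffeo}
The equation $\Phi(w,v)=J\zeta$ has a unique solution $w=w(\zeta,v)$, and $\Psi(\zeta,v)=(w(\zeta,v),v)$ is a diffeomorphism of $\bR^{4d}$. We have
\begin{equation}\label{wbd}
|w(\zeta,v)|\le C\jb{(\zeta,v)},\qquad|\partial^\alpha\Psi|\le C_\alpha\quad(|\alpha|\ge1).
\end{equation}
The function $p=(1/\det A)\circ\Psi$ is tame.
\end{pro}

\begin{proof}
The matrix $A^{-1}$ is bounded. By Hadamard's global inverse theorem (Theorem 1.22 in \cite{Sch}), $\Phi(\cdot,v)$ is a diffeomorphism for each $v$. Hence so is $\Psi$, and
\[
\partial_\zeta w=(A^{-1}J)\circ\Psi,\qquad\partial_vw=-(A^{-1}\partial_v\Phi)\circ\Psi .
\]
Let $Y=J$ or $Y=\partial_v\Phi$. A derivative of $A^{-1}Y$ is a sum of products of factors $A^{-1}\partial^\beta A$ and one factor $A^{-1}\partial^\beta Y$. By Lemma \ref{inv} each factor is $O(\gamma_{|\beta|})$, so $A^{-1}Y$ is tame. The same argument shows that $(J+B)^{-1}$ is tame. The function $1/\det A$ is bounded by \eqref{Dlow} and \eqref{factor}. It is tame because $\partial\log\det A=\tr(A^{-1}\partial A)$.

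Let $F$ be tame and $|\alpha|=n\ge1$. By the chain rule, $\partial^\alpha(F\circ\Psi)$ is a sum of terms
\[
\bigl((\partial^\beta F)\circ\Psi\bigr)\prod_{i=1}^{|\beta|}\partial^{\alpha_i}\Psi_{k_i},
\qquad|\alpha_i|\ge1,\quad\sum_i|\alpha_i|=n .
\]
Suppose that $|\partial^{\alpha'}\Psi|\le C\gamma_{|\alpha'|-1}$ for $1\le|\alpha'|\le n$. Then every such term is $O(\gamma_n)$. The Jacobian matrix of $\Psi$ has the form $F\circ\Psi$ with $F$ tame. So the supposition holds for $n=1$ and passes from $n$ to $n+1$. It follows that $F\circ\Psi$ is tame for every tame $F$, and that the second estimate in \eqref{wbd} holds. The first follows from the second, since $w(\zeta_0,0)=0$ at the bounded point $\zeta_0=\frac\rho2J^{-1}\nabla G(0)$.
\end{proof}

The next lemma says that the derivatives of $p$ are small compared with the gap between $p$ and $1$, up to errors $O(\rho)$.

\begin{lem}\label{absorb}
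Put $p_0=(1/D)\circ\Psi$. Then $0<p_0\le1$ and $p\le p_0+C\rho$. For every $\eta>0$ and $|\alpha|\ge1$,
\begin{equation}\label{abs}
|\partial^\alpha p|\le\eta(1-p_0)+C_{\alpha,\eta}\,\rho .
\end{equation}
\end{lem}

\begin{proof}
Expand $D=\det(J+B)$ by multilinearity in the rows. The term with no row from $B$ equals $1$. The terms with exactly one row from $B$ add up to $\tr(J^{-1}B)$, which is zero because $B$ is symmetric. So $D-1$ is a sum of terms, each multilinear in at least two rows of $B$.

By \eqref{rows}, a row of $B_{(j)}$ and all its derivatives are $O(\lambda_j)$. If the row is differentiated at least once, it is bounded by
\[
C\rho(\lambda_j/\rho)^{1-\delta}\le\eta\lambda_j+C_\eta\rho .
\]
Let $\Pi=\prod_j(1+\lambda_j^2)$. Any product of $\lambda_j$'s in which each index occurs at most twice is $O(\Pi)$. If it has at least two factors, it is $O(\Pi-1)$. Indeed, when $\max\lambda_j\le1$ it is at most $\max\lambda_j^2\le\Pi-1$, and otherwise $\Pi\ge2$. By \eqref{Dlow}, $\Pi\le CD$ and $\Pi-1\le C(D-1)$. After renaming $\eta$, we obtain
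\[
|\partial^\alpha D|/D\le\eta(1-1/D)+C_{\alpha,\eta}\rho\qquad(|\alpha|\ge1).
\]
In particular these quotients are bounded. The derivative $\partial^\alpha(1/D)$ is $1/D$ times a polynomial in them without constant term. So it obeys an estimate of the same form.

By \eqref{factor} and the tameness of $(J+B)^{-1}$, the difference $1/\det A-1/D$ is $O(\rho)$ in $S^0$. Composing with $\Psi$ and using \eqref{wbd} completes the proof.
\end{proof}

For $q\in S^r(\bR^{4d})$, $r\ge0$, define the oscillatory integral
\[
\cR q(z)=\pi^{-2d}\,\mathrm{Os}\!\iint e^{2iv\cdot Jy}q(z+y,v)\,dy\,dv .
\]
Repeated integration by parts with $\jb{y}^{-2}(1-\Delta_v/4)$ and $\jb{v}^{-2}(1-\Delta_y/4)$ gives the following standard properties (Chapter 1 of \cite{HK}). The map $\cR:S^r(\bR^{4d})\to S^r(\bR^{2d})$ is continuous. If $q_\epsilon$ is bounded in $S^r$ and tends to $q$ in $C^\infty$, then $\cR q_\epsilon\to\cR q$ pointwise. Finally,
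\begin{equation}\label{Rrules}
\cR q=q\ \text{ if $q$ does not depend on $v$},\qquad
\cR(v^\alpha q)=\cR\bigl((\tfrac i2J\nabla_\zeta)^\alpha q\bigr).
\end{equation}

\begin{pro}\label{kur}
For $b\in S^r$, $r\ge0$, put
\[
q_b(\zeta,v)=p(\zeta,v)\,\overline{b(w+v/2)}\,b(w-v/2),\qquad w=w(\zeta,v).
\]
Then $q_b$ is bounded in $S^{2r}$, uniformly for $b$ in a bounded subset of $S^r$. For $f\in\cS$,
\begin{equation}\label{TT}
\|\Op(be^{-i\rho G})f\|^2\le\lim_{\epsilon\to0+}\|\Op(\chi_\epsilon be^{-i\rho G})f\|^2=(\Op(\cR q_b)f,f).
\end{equation}
\end{pro}

\begin{proof}
The first claim follows from Proposition \ref{diffeo}. Let $a=\chi_\epsilon be^{-i\rho G}$, which belongs to $C_0^\infty$. In the formula for $\bar a\#a$ in Theorem 1.A substitute $X=w+v/2$ and $Y=w-v/2$. The phase becomes
\[
2v\cdot J(w-z)+\rho\bigl(G(w+v/2)-G(w-v/2)\bigr)=2v\cdot\bigl(\Phi(w,v)-Jz\bigr).
\]
For fixed $v$ take $\zeta=J^{-1}\Phi(w,v)$ as the new variable, so that $dw=p\,d\zeta$. This gives $\bar a\#a=\cR q_{\chi_\epsilon b}$.

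As $\epsilon\to0$, the functions $q_{\chi_\epsilon b}$ stay bounded in $S^{2r}$ and tend to $q_b$ in $C^\infty$. Theorem 1.A(1) and dominated convergence yield the equality in \eqref{TT}. They also show that $\Op(a)f\to\Op(be^{-i\rho G})f$ in $\cS'$, which yields the inequality.
\end{proof}

\begin{thm}\label{stab}
Under Assumption 2.1 there is $K\ge0$ such that $\cC(t,s)$ extends to $L^2$ and
\[
\|\cC(t,s)\|\le e^{K(t-s)}\qquad(0<t-s\le\rho^*).
\]
\end{thm}

\begin{proof}
We apply Proposition \ref{kur} with $b=1$, so that $q_b=p$. Fix an integer $n\ge1/\delta$. Since $p$ is tame, all its derivatives of order at least $n$ are $O(\rho)$. Taylor's formula in $v$ and \eqref{Rrules} give $\cR p=a+r_1$, where
\[
a(z)=\sum_{|\alpha|<n}\frac1{\alpha!}\bigl((\tfrac i2J\nabla_\zeta)^\alpha\partial_v^\alpha p\bigr)(z,0)
\]
and $r_1=O(\rho)$ in $S^0$.

Let $L$ be one quarter of the Laplacian on $\bR^{2d}$, so that $e^La=\Gamma*a$. Differentiating $e^{\theta L}\sum_{j<n}(-\theta L)^ja/j!$ in $\theta$, we find $a=\Gamma*\tilde a+r_2$ with
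\[
\tilde a=\sum_{j<n}\frac{(-L)^ja}{j!},\qquad
r_2=\int_0^1\frac{\theta^{n-1}}{(n-1)!}\,e^{\theta L}(-L)^na\,d\theta .
\]
Again $r_2=O(\rho)$ in $S^0$.

The difference $\tilde a(z)-p(z,0)$ is a fixed finite linear combination of derivatives of $p$ of positive order, evaluated at $(z,0)$. Choosing $\eta$ small in Lemma \ref{absorb}, we get
\[
\re\tilde a\le p_0+(1-p_0)+C\rho=1+C\rho .
\]
Now \eqref{TT} and parts (2) and (3) of Theorem 1.A give
\[
\|\Op(e^{-i\rho G})f\|^2\le(1+2K\rho)\|f\|^2\qquad(f\in\cS)
\]
with a constant $K$. This proves the theorem.
\end{proof}

\section{Consistency of $\cC(t,s)$}
\begin{lem}\label{weighted}
If $b$ ranges over a bounded subset of $S^r$, there are $C$ and $l$ such that $\|\Op(be^{-i\rho G})f\|\le C|f|_l$ for $f\in\cS$ and $0<\rho\le\rho^*$.
\end{lem}

\begin{proof}
By Proposition \ref{kur} the symbols $\cR q_b$ are bounded in $S^{2r}$. Insert this in \eqref{TT} and use Theorem 1.A(1).
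\end{proof}

\begin{pro}\label{cons}
Under Assumption 2.1 there are $C$ and $l$ such that, for $f\in\cS$ and $0<t-s\le\rho^*$,
\begin{equation}\label{conseq}
\Bigl\|\cC(t,s)f-f+i\int_s^t\Op(H(\theta))f\,d\theta\Bigr\|\le C(t-s)^2|f|_l .
\end{equation}
\end{pro}

\begin{proof}
Let $G$ be the mean of $H$ over $[s,t]$ and $\rho=t-s$. Then
\[
e^{-i\rho G}-1+i\rho G=-\rho^2\int_0^1(1-\theta)\,G^2e^{-i\theta\rho G}\,d\theta .
\]
The functions $G^2$ form a bounded subset of some $S^r$. Apply Lemma \ref{weighted} with $b=G^2$ and with $\theta\rho$ in place of $\rho$.
\end{proof}

\section{Proofs of Theorems 2.1 and 2.2}
We quote two results. The first belongs to the theory of globally elliptic operators (\S\S 25--26 of \cite{Shu}), combined with Theorem 1.A(2). The second is Chernoff's product formula (Corollary III.5.3 of \cite{EN}).

\medskip
\noindent{\bf Theorem 7.A.} {\it Let $Q$ be a real polynomial of degree $k>0$ whose principal part is positive away from $0$. Then $\Op(Q)$ has an orthonormal basis of eigenfunctions in $\cS$, with eigenvalues tending to $+\infty$. Add a constant to $Q$ so that $N=\Op(Q)\ge1$. Then the norms $\|N^jf\|$ $(j=0,1,\dots)$ define the topology of $\cS$, and $\|\Op(a)f\|\le C\|N^jf\|$ uniformly for $a$ in a bounded subset of $S^{jk}$.}

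\medskip
\noindent{\bf Theorem 7.B.} {\it Let $F(t)$, $t\ge0$, be operators on $L^2$ with $F(0)=I$ and $\|F(t)\|\le e^{Kt}$. Suppose that $(F(t)f-f)/t\to-i\widehat Hf$ as $t\to0+$ for all $f$ in a core of a self-adjoint operator $\widehat H$. Then $F(t/\nu)^\nu\to e^{-it\widehat H}$ strongly, uniformly for $0\le t\le T$.}
\medskip

\begin{pro}\label{exist}
Suppose Assumptions 2.1 and 2.2. For $f\in\cS$ and $s\in[0,T]$ the equation $iu'=\Op(H(t))u$ has a unique solution $u(t)=U(t,s)f$ in $C^1([0,T];\cS)$ with $u(s)=f$. The operators $U(t,s)$ are equicontinuous on $\cS$ and extend to a unitary propagator on $L^2$.
\end{pro}

\begin{proof}
Take $N$ as in Theorem 7.A. Let $P_M$ be its spectral projection for $[1,M]$, which has finite rank. Solve
\[
iu_M'=P_M\Op(H(t))u_M,\qquad u_M(s)=P_Mf
\]
in the range of $P_M$. Since $N$ commutes with $\Op(H_0)$,
\[
\frac d{dt}\|N^ju_M\|^2=2\im\bigl([N^j,\Op(W(t))]u_M,N^ju_M\bigr).
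\]
The symbol of $N^j$ is a polynomial of degree $jk$. So the symbol of the commutator is a finite sum of products of a derivative of this polynomial and a derivative of $W$, both of positive order. It is therefore bounded in $S^{jk}$. Theorem 7.A and Gronwall's lemma give $\|N^ju_M(t)\|\le C_j\|N^jf\|$.

Thus $u_M$ and $u_M'$ are bounded in $\cS$. Bounded subsets of $\cS$ are precompact, so Ascoli's theorem provides a subsequence converging in $C([0,T];\cS)$. Its limit is a solution satisfying the same bounds. Every solution in $C^1([0,T];\cS)$ has constant $L^2$ norm. This gives uniqueness, the law $U(t,r)U(r,s)=U(t,s)$, and unitarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Theorem \ref{stab}, Lemma \ref{cut} and \eqref{prod}. For $f\in\cS$ we have
\[
U(t,s)f-f+i\int_s^t\Op(H(\theta))f\,d\theta=-i\int_s^t\Op(H(\theta))\bigl(U(\theta,s)f-f\bigr)\,d\theta .
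\]
By Proposition \ref{exist} the right side has norm at most $C(t-s)^2|f|_l$ for some $l$. Together with \eqref{conseq} this gives, after increasing $l$,
\begin{equation}\label{local}
\|\cC(t,s)f-U(t,s)f\|\le C(t-s)^2|f|_l .
\end{equation}
Write $\cC_j=\cC(\tau_j,\tau_{j-1})$. Then
\[
K_\Delta(t,0)f-U(t,0)f=\sum_{j=1}^\nu\cC_\nu\cdots\cC_{j+1}\bigl(\cC_j-U(\tau_j,\tau_{j-1})\bigr)U(\tau_{j-1},0)f .
\]
By Theorem \ref{stab}, \eqref{local} and Proposition \ref{exist}, this has norm at most
\[
Ce^{KT}\sum_j(\tau_j-\tau_{j-1})^2|f|_{l'}\le CTe^{KT}|\Delta|\,|f|_{l'}
\]
for some $l'$. This is (3). The strong convergence in (2) follows from (3), \eqref{Kbound} and the density of $\cS$.

Finally, the pairing of the symbol of $K_\Delta(t,0)$ with $\varphi\in\cS(\bR^{2d})$ equals $(2\pi)^d\tr(K_\Delta(t,0)\Op(\varphi))$. Since $\Op(\varphi)$ is of trace class, bounded strong convergence implies convergence of this trace.
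\end{proof}

\begin{proof}[Proof of Theorem \ref{stag}]
Put $\cC_\pm(\rho)=\Op(e^{-i\rho(H\pm R)})$. Both $R+H$ and $R-H$ are covered by Example \ref{ex1}. By Remark \ref{sign}, Theorem \ref{stab} and Proposition \ref{cons} apply to $\cC_+$ and to $\cC_-$. Hence $\|\cC_\pm(\rho)\|\le e^{K\rho}$ for small $\rho$, and
\[
(\cC_\pm(\rho)f-f)/\rho\to-i\Op(H\pm R)f\qquad(f\in\cS).
\]
In particular $\cC_\pm(\rho)\to I$ strongly.

Let $F(t)=\cC_-(t/2)\cC_+(t/2)$ for small $t$, and $F(t)=I$ otherwise. For $f\in\cS$,
\[
\frac{F(t)f-f}{t}=\cC_-(t/2)\frac{\cC_+(t/2)f-f}{t}+\frac{\cC_-(t/2)f-f}{t}\to-i\Op(H)f .
\]
By Lemma \ref{cut}, $\widetilde K_\nu(t)=F(t/\nu)^\nu$ for large $\nu$. Theorem 7.B finishes the proof.
\end{proof}

\section{Proofs of Theorems 2.3 and 2.4}
\begin{pro}\label{lower}
Let $H$ have degree $m\ge3$. Let $s>0$ and $z_0$ be such that $D_0=\det(J+sH_m''(z_0))\ne0$, and put $G(z)=sH_m''(z_0)z\cdot z$. Then $\|\Op(e^{-iG})\|=|D_0|^{-1/2}$. There are vectors $y_\rho,y'_\rho=O(1/\rho)$ such that
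\begin{equation}\label{lim}
\lim_{\rho\to0+}\bigl|(\cC(\rho)\sT_{y_\rho}f,\sT_{y'_\rho}g)\bigr|=\bigl|(\Op(e^{-iG})f,g)\bigr|\qquad(f,g\in\cS).
\end{equation}
Consequently $\liminf_{\rho\to0+}\|\cC(\rho)\|\ge|D_0|^{-1/2}$.
\end{pro}

\begin{proof}
For this $G$ and $\rho=1$, the map \eqref{Phi} is $\Phi=(J+sH_m''(z_0))w$. It is linear and invertible, so the proof of Proposition \ref{kur} applies with the constant $p=1/|D_0|$. The inequality in \eqref{TT} shows that $\Op(e^{-iG})$ is bounded. By Lemma \ref{cut} that inequality is then an equality, which gives the norm.

Put $z_\rho=(2s/\rho)^{1/(m-2)}z_0$ and write
\[
\rho H(z_\rho+z)=\rho H(z_\rho)+\rho\nabla H(z_\rho)\cdot z+G_\rho(z).
\]
As $\rho\to0$ we have $\rho H''(z_\rho)\to2sH_m''(z_0)$, while $\rho\,\partial^\alpha H(z_\rho)\to0$ for $|\alpha|\ge3$. Hence $G_\rho\to G$ pointwise. By Theorem 1.A(1), $(\Op(e^{-iG_\rho})f,g)\to(\Op(e^{-iG})f,g)$.

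By \eqref{transl}, $\Op(e^{-iG_\rho})$ equals $\sT_{y'_\rho}^{-1}\cC(\rho)\sT_{y_\rho}$ up to a factor of modulus one. Here $y_\rho$ and $y'_\rho$ are fixed linear combinations of $Jz_\rho$ and $\rho\nabla H(z_\rho)$. Both are $O(\rho^{-1/(m-2)})$, which proves \eqref{lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
The polynomial $s\mapsto\det(J+sH_m''(z_0))$ equals $1$ at $s=0$, and its coefficient of $s^{2d}$ is $\det H_m''(z_0)$. So it has a positive root if this coefficient is negative.

(1) Near a positive root this polynomial takes arbitrarily small nonzero values. Apply Proposition \ref{lower}.

(2) Let $\mathcal T$ be the set of times at which the path integral converges. Suppose that $t\in\mathcal T$ is the limit of points $t_k\in\mathcal T$ with $t_k<t$. There are $\rho_0>0$ and $M$ such that $\|K_\Delta(t,0)\|\le M$ whenever $|\Delta|\le\rho_0$. Otherwise some sequence of partitions with mesh tending to zero would contradict the Banach--Steinhaus theorem.

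For large $k$, take a partition $\Delta'$ of $[0,t_k]$ with $|\Delta'|\le\rho_0$ and append the single step $[t_k,t]$. This gives
\[
\|\cC(t-t_k)K_{\Delta'}(t_k,0)f\|\le M\|f\|.
\]
As $|\Delta'|\to0$, the operator $K_{\Delta'}(t_k,0)$ tends strongly to a unitary operator. Hence $\|\cC(t-t_k)\|\le M$, contrary to (1). Each $t\in\mathcal T$ is thus the right endpoint of an open interval disjoint from $\mathcal T$. These intervals are pairwise disjoint, so $\mathcal T$ is countable.

(3) The symbol $e^{-i\rho H}$ is invariant under rotations of each plane $z_j$. Weyl quantization intertwines these rotations with the unitary groups generated by $\Op(|z_j|^2)$. So $\cC(\rho)h_k=c_k(\rho)h_k$ for the Hermite functions $h_k$, $k\in\mathbb N^d$. By Theorem 1.A(1), $|c_k(\rho)|\le C\jb{k}^{l_0}$ with $C$ and $l_0$ independent of $\rho$. In particular $\cC(\rho)$ is continuous on $\cS$.

By Proposition \ref{lower} we can choose $s$ and unit vectors $f,g\in\cS$ for which the limit \eqref{lim} exceeds $3$. Since $y_\rho=O(1/\rho)$, for every $l$ we have
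\[
|(\sT_{y_\rho}f,h_k)|\le C_l\,\rho^{-2l}\jb{k}^{-l},
\]
which is at most $C_l\jb{k}^{-l/3}$ when $|k|>\rho^{-3}$. The indices with $|k|>\rho^{-3}$ therefore contribute $o(1)$ to the Hermite expansion of the inner product in \eqref{lim}. By the Cauchy--Schwarz inequality, for each small $\rho$ there is $k$ with $|k|\le\rho^{-3}$ and $|c_k(\rho)|\ge2$.

Let $u=\sum_k\exp(-|k|^{1/6})h_k$, which belongs to $\cS$. Taking $\rho=t/\nu$, we obtain
\[
\|\cC(t/\nu)^\nu u\|\ge2^\nu\exp\bigl(-(\nu/t)^{1/2}\bigr)
\]
for large $\nu$. The right side tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
The sets $\cP_m^\pm$ are clearly open. Forms in $\cP_m^+$ are convex, and forms in $\cP_m^-$ are not. So the assertions about convergence follow from Example \ref{ex1} and Theorems \ref{main} and \ref{div}.

To prove density, let $F\in\cP_m\setminus\cP_m^+$. Let $e$ be a minimum point of $F$ on the unit sphere. The function $F-F(e)|z|^m$ is nonnegative and vanishes at $e$, so $F''(e)$ is positive definite. The sphere is connected, and hence contains a point $z_0$ at which $F''(z_0)$ is positive semidefinite with a nonzero kernel $\mathcal N$. Euler's identity gives
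\[
F''(z_0)z_0\cdot z_0=m(m-1)F(z_0)>0,
\]
so $z_0\notin\mathcal N$.

Choose a linear form $\ell$ vanishing on $\mathcal N$ with $\ell(z_0)=1$. Choose a quadratic form $q$ whose restriction to $\mathcal N$ has negative determinant. The form $F_1=\ell^{m-2}q$ agrees with $q$ on $z_0+\mathcal N$. Therefore
\[
\det(F+\epsilon F_1)''(z_0)=\epsilon^{\dim\mathcal N}\Bigl(\det\bigl(F''(z_0)|_{\mathcal N^\perp}\bigr)\det\bigl(q''|_{\mathcal N}\bigr)+O(\epsilon)\Bigr),
\]
and $F+\epsilon F_1\in\cP_m^-$ for small $\epsilon>0$.

Finally let $d=1$ and $F\in\cP_m\setminus\cP_m^-$. For $z\ne0$ the $2\times2$ matrix $F''(z)$ has nonnegative determinant and satisfies $F''(z)z\cdot z>0$. Hence $F''\ge0$, and $F$ is convex.
\end{proof}

\begin{rem}\label{border}
The convex Hamiltonian $H=x^4+\xi^6$ on $\bR^2$ satisfies $\liminf_{\rho\to0+}\|\cC(\rho)\|>1$, so \eqref{Kbound} fails for it. To see this, fix $\kappa>0$ and define $\lambda,X>0$ by $\rho\lambda^3=\kappa$ and $12\rho X^2=\lambda$. The substitution $x=X+\lambda^{-1/2}y$, $\xi=\lambda^{1/2}\eta$ is unitarily implemented. Up to an affine function, it turns $\rho H$ into a polynomial that tends to $y^2/2+\kappa\eta^6$. As in Proposition \ref{lower}, the lower limit is at least $\|\Op(e^{-iy^2/2}g(\eta))\|$ with $g=e^{-i\kappa\eta^6}$.

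Testing on exponentials $g=e^{ia\eta}$ gives the identity
\[
\Op(e^{-iy^2/2}g(\eta))=e^{-iy^2/4}\,\tilde g(-i\partial_y)\,e^{-iy^2/4},\qquad\tilde g=e^{-i\partial_\eta^2/8}g .
\]
So for every $\varphi\in C_0^\infty(\bR)$ with $\|\varphi\|=1$ the norm is at least
\[
\re\int\tilde g\,|\varphi|^2d\eta=1+\kappa\int\Bigl(\frac{15}{64}-\frac{15}{4}\eta^4\Bigr)|\varphi|^2d\eta+O(\kappa^2).
\]
This exceeds $1$ if $\varphi$ is supported in $|\eta|<1/2$ and $\kappa$ is small.
\end{rem}

\end{document}
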